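\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{C\arabic{assump}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NL}{\ensuremath{\mathcal{CIGLRT}\text{-}\mathcal{NL}}}
\newcommand{\CIE}{\ensuremath{\mathcal{CIE}}}
\newcommand{\CID}{\ensuremath{\mathcal{CID}}}

\begin{document}
\title{Recursive Distributed Composite Hypothesis Testing: Exact Error Exponents and Optimality up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how well a network without a fusion center can test Gaussian noise against a signal that depends nonlinearly on an unknown parameter, using one round of local communication per sample. The consensus+innovations tests of Sahu and Kar come with guarantees only for strong signals, and with no miss exponent in the nonlinear case. We show that, on any connected graph and for arbitrary sensing functions, one scalar message per step gives every agent the error exponents of the centralized Neyman--Pearson test, for all parameter values at once. We then determine the best miss probability up to a constant factor. At false alarm level $e^{-tE}$, it is the Neyman--Pearson miss probability times an explicit power of the packing number of the signal directions at scale $t^{-1/2}$. A detector with three scalar messages per step achieves this, and no centralized test improves on it uniformly. Finally, for the original algorithm \NL, we remove the restriction to strong signals, find the false alarm exponent, and prove exponential decay of the miss probability under monotonicity and gain conditions. For linear models we compute its miss exponent exactly, which answers a question of Sahu and Kar.
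\end{abstract}

\section{Introduction}
\subsection{Background and Motivation}
Consider $N$ agents on a connected graph. At each time, agent $n$ observes either noise alone or a signal $h_n(\theta^*)$ in noise, where $\theta^*\in\R^M$ is unknown. It then exchanges a message with its neighbors and announces a decision. Some agents may see nothing of the signal, so good decisions require cooperation.

Sahu and Kar \cite{SK} introduced recursive detectors for this problem. Let $d$ be the total dimension of the observations, $r<1$ the mixing rate of the network, and $D(\theta^*)$ the Kullback--Leibler divergence between the hypotheses per time step. Their Theorem 4.3 states that the algorithm \NL\ with threshold $\eta$ has vanishing error probabilities when
\begin{equation}\label{old}
(1+N^{3/2}r)\,d/2<N\eta<D(\theta^*).
\end{equation}
The false alarm exponent it provides is at most $N\eta/(1+N^{3/2})$, and it provides no miss exponent. Their Theorem 4.5 bounds both exponents for linear models, using a different algorithm and again requiring $D(\theta^*)>d/2$.\footnote{Its false alarm bound is printed with a minus sign before the term containing the logarithm. Optimizing the Chernoff bound in its proof gives a plus sign, and we read it that way.} This leaves open whether weak signals can be detected, whether the miss probability of \NL\ decays exponentially \cite[Remark 3.4]{SK}, and what the best possible performance is. Our contributions are as follows.

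\textbf{Main Contribution 1: Optimal Exponents.} A change of the innovation term in \cite{SK} gives every agent false alarm exponent $E=N\eta$ and miss exponent $(\sqrt{D(\theta^*)}-\sqrt E)^2$, for all $0<E<D(\theta^*)$. A fusion center that knows $\theta^*$ can do no better. Nothing is assumed about the sensing functions (Theorem \ref{t:cie}).

\textbf{Main Contribution 2: Optimality up to a Constant Factor.} Exponents hide polynomial factors, and it is in these factors that knowledge of the model matters. We find the exact order of the loss caused by not knowing $\theta^*$, again for arbitrary sensing functions, and we attain it at every agent (Theorem \ref{t:cid}).

\textbf{Main Contribution 3: Exact Analysis of \NL.} The lower limit in \eqref{old} can be replaced by zero, and the false alarm exponent is $N\eta$ on every connected graph. The miss probability decays exponentially if the innovation gain is large enough (Theorem \ref{t:nl}). For linear models we find the miss exponent and the critical gain (Theorem \ref{t:lin}). Apart from the lower bound on the false alarm exponent, the nonlinear results use a stronger monotonicity condition than the one stated in \cite{SK}. An example shows that some strengthening is necessary.

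\textbf{Related Work:} For simple hypotheses, running consensus attains the centralized performance to first order \cite{BMMW,BJ}. Huang and Wang \cite{HW} bound the remaining loss by a constant factor, and Carpentiero et al.\ \cite{CSMS} show that a constant loss in Bayes risk is in general unavoidable. Theorem \ref{t:cid} reaches constant-factor precision for a continuum of alternatives. For composite alternatives, the closest work after \cite{SK} that we know is that of Maya and Rey Vega \cite{MR1,MR2}. They combine locally computed statistics by consensus and study limiting chi-square laws rather than error exponents.

In the centralized setting, optimal exponents for all alternatives at once go back to Hoeffding \cite{H}, and the generalized likelihood ratio test need not attain them \cite{ZZM}. Losses beyond the exponent are studied in \cite{K,BG}, and recent finite-sample bounds appear in \cite{VE}. Our first detector is a simple combination of the Gaussian form of Hoeffding's statistic with dynamic average consensus \cite{ZM}. The second uses the descent through nested nets of Krauthgamer and Lee \cite{KL}, and its converse is a packing argument in the spirit of Rissanen \cite{Ri}. The analysis of \NL\ uses the plug-in likelihood ratio martingale \cite{RS}. That an extreme eigenvalue can cut off the rate function of a Gaussian quadratic form is known from \cite{BGR}.

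\textbf{Paper Organization:} Section \ref{s:prob} gives the model and Section \ref{s:alg} the algorithms. Section \ref{s:main} states the results, and Section \ref{s:ill} gives examples. Sections \ref{s:p1} and \ref{s:p2} prove the theorems, with the lemmas proved in the appendices. Section \ref{s:conc} concludes.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean or operator norm and $Q$ for the standard normal tail. The letters $C,c$ denote positive constants, independent of time, that may change from line to line, and $\asymp$ is equality up to such constants. A sequence $p_t$ has \emph{exponent} $E$ if $-t^{-1}\log p_t\to E$. The phrases \emph{at least} and \emph{at most} refer to the lower and upper limits. A sequence with exponent $+\infty$ is \emph{negligible}.

\textbf{Spectral Graph Theory.} The graph is undirected, $\Omega_n$ is the neighborhood of $n$, and the Laplacian $L$ has eigenvalues $0=\lambda_1\le\lambda_2\le\dots\le\lambda_N$. We put $\mathcal L=L\otimes I_M$.

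\section{Problem Formulation}\label{s:prob}
\subsection{System Model and Preliminaries}
Agent $n$ has Gaussian noise with known nonsingular covariance $\Sigma_n$, independent across agents and time. Put $g_n=\Sigma_n^{-1/2}h_n$. After whitening, its observations at times $t=0,1,\dots$ are
\[
\mathcal H_1:\ Y_n(t)=g_n(\theta^*)+w_n(t),\qquad \mathcal H_0:\ Y_n(t)=w_n(t),
\]
with $w_n(t)$ standard Gaussian in $\R^{M_n}$. Dropping the index $n$ denotes the stacked vector in $\R^d$, where $d=\sum_nM_n$. Let $\mu=\E Y(t)$, $D=D(\theta^*)=\|g(\theta^*)\|^2/2$ and $S_n(t)=\sum_{s<t}Y_n(s)$. A decision at time $t$ uses the observations at times $s<t$. Its false alarm and miss probabilities are $\PP_{FA}(t)$ and $\PP_{M,\theta^*}(t)$.

\begin{assump}\label{C1}
The graph is connected. The weight matrix $W$ is symmetric, $W_{nj}=0$ unless $j=n$ or $j\in\Omega_n$, $W\mathbf 1=\mathbf 1$, and $r=\|W-N^{-1}\mathbf 1\mathbf 1^\top\|<1$.
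\end{assump}
Every connected graph has such a matrix, for instance $I-\delta L$ with small $\delta>0$. For all $k\ge0$,
\begin{equation}\label{mix}
|N[W^k]_{nj}-1|\le Nr^k,\qquad |[W^k]_{nj}|\le1 .
\end{equation}

\subsection{Preliminaries: The Neyman--Pearson Benchmark}
By the Neyman--Pearson lemma, every test satisfies
\begin{equation}\label{NP}
\PP_{M,\theta^*}(t)\ge Q\big(\sqrt t\,\|g(\theta^*)\|-Q^{-1}(\PP_{FA}(t))\big),
\end{equation}
even if it is centralized and knows $\theta^*$. Hence a false alarm exponent of at least $E<D$ forces a miss exponent of at most $(\sqrt D-\sqrt E)^2$. Also, $\PP_{M,\theta^*}(t)\to0$ forces a false alarm exponent of at most $D$. The smallest miss probability at level $e^{-tE}$ is
\[
P_t^*(\theta^*)=Q(\sqrt t\,\|g(\theta^*)\|-\zeta_t),\qquad \zeta_t=Q^{-1}(e^{-tE}).
\]
With $\rho=\sqrt{2E}$, the relation $Q(x)\asymp x^{-1}e^{-x^2/2}$ for $x\ge1$ gives
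\begin{equation}\label{zeta}
\zeta_t/\sqrt t=\rho+O(t^{-1}\log t),\qquad t^{-1/2}e^{-\zeta_t^2/2}\asymp e^{-tE}.
\end{equation}

\section{Distributed Detection Algorithms}\label{s:alg}
\subsection{Energy Tracking: Algorithm \CIE}
\textbf{Decision Statistic Update.} As in \cite{SK}, the agents run
\begin{equation}\label{z}
z(t+1)=\frac t{t+1}Wz(t)+\frac1{t+1}\ell(t),\qquad z(0)=0\in\R^N,
\end{equation}
where $\ell_n(t)$ is a local innovation. The consensus+innovations energy detector \CIE\ takes
\[
\ell_n(t)=T_n(t+1)-T_n(t),\qquad T_n(t)=\frac{\|S_n(t)\|^2}{2t},\quad T_n(0)=0 .
\]
\textbf{Decision Rule.} Agent $n$ decides $\mathcal H_1$ if and only if $z_n(t)>\eta$.

Each agent stores $M_n+1$ numbers and sends one scalar per step.

\subsection{Direction Search: Algorithm \CID}
Fix $E>0$ and a nonempty set $\Theta\subset\R^M$ on which $g\ne0$. The set of signal directions is $U=\{g(\theta)/\|g(\theta)\|:\theta\in\Theta\}$. Let $\Pi(\delta)$ be the largest size of a subset of $U$ with pairwise distances at least $\delta$, and put $\Pi_t=\Pi(t^{-1/2})$. By comparing volumes, a ball of radius $A\delta$ contains at most $(2A+1)^d$ points that are $\delta$-separated. Therefore
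\begin{equation}\label{doub}
\Pi(\delta)\le(2A+1)^d\,\Pi(A\delta),\qquad \log\Pi_t=O(\log t).
\end{equation}
Choose nets $U_0\subset U_1\subset\cdots$, with $U_j$ a maximal $2^{-j}$-separated subset of $U$. Every point of $U$ is then within $2^{-j}$ of $U_j$. Agent $n$ uses only the $n$-th block $u_n$ of each net point $u$.

For each integer $k\ge k_0$ the network carries out the three steps below, with $J=\lceil\log_2k\rceil$ and $A=J+14$.

\textbf{Direction Estimate Update.} This step occupies the times $k^2\le t<(k+1)^2$ and uses the frozen sums $S_n(k^2)$. To \emph{score} a point $u$, the agents start from the values $Nu_n\cdot S_n(k^2)$ and run $\lceil\sqrt k\rceil$ rounds of averaging with $W$. They then run $N$ rounds of taking neighborhood maxima, after which all hold the same score. Start from a fixed $u^0\in U_0$. For $j=1,\dots,J$, score every $u\in U_j$ with $\|u-u^{j-1}\|\le A2^{-j}$, and let $u^j$ have the largest score, breaking ties in a fixed order. Put $\hat u=u^J$.

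\textbf{Decision Statistic Update.} At time $(k+1)^2$, set $Z_n=N\hat u_n\cdot S_n((k+1)^2)$. Then iterate
\[
Z_n(t+1)=\sum_jW_{nj}Z_j(t)+N\hat u_n\cdot Y_n(t).
\]
\textbf{Decision Rule.} For $(k+2)^2\le t<(k+3)^2$, agent $n$ decides $\mathcal H_1$ if and only if
\[
Z_n(t)>\eta_t=\sqrt{t+B}\;Q^{-1}\big(e^{-tE}/|U_J|\big),\qquad B=(N+1)\Big(1+\frac N{1-r}\Big).
\]
Before time $(k_0+2)^2$ it decides $\mathcal H_0$.

We take $k_0=k_0(d,N,r,E)$ so large that, for $k\ge k_0$ and $\sigma_k=2(Nr^{\sqrt k})^{1/2}$,
\begin{equation}\label{k0}
J(2A+1)^d(\lceil\sqrt k\rceil+N)\le2k+1,\quad J\sigma_k\le2^{-J},\quad Nr^{2k+3}\le(k+1)^{-2},\quad e^{-k^2E}<\tfrac12 .
\end{equation}
The first inequality ensures that the search ends on time. At most three values of $k$ are active at once, so each agent sends at most three scalars per step. The nets and candidate lists are computed from the model in advance, and the number of net points in use grows at most polynomially with $t$.

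\subsection{The Algorithm \NL\ of Sahu and Kar}
\textbf{Parameter Estimate Update.} From deterministic initial values,
\begin{equation}\label{est}
\theta_n(t+1)=\theta_n(t)-\beta_t\sum_{l\in\Omega_n}(\theta_n(t)-\theta_l(t))+\alpha_t\nabla g_n(\theta_n(t))\big(Y_n(t)-g_n(\theta_n(t))\big),
\end{equation}
where $\nabla g_n$ is the $M\times M_n$ gradient matrix.

\textbf{Decision Statistic Update and Decision Rule.} These are \eqref{z} and the rule $z_n(t)>\eta$, with
\[
\ell_n(t)=g_n(\theta_n(t))\cdot Y_n(t)-\tfrac12\|g_n(\theta_n(t))\|^2 .
\]
The next two assumptions are among those of \cite{SK}. Under them, $\mathcal H_0$ is the case $\theta^*=0$.
\begin{assump}\label{C2}
Each $g_n$ is continuously differentiable and $K$-Lipschitz, and $g_n(0)=0$.
\end{assump}
\begin{assump}\label{C3}
$\alpha_t=a/(t+1)$ and $\beta_t=b/(t+1)^\tau$, with $a,b>0$ and $0<\tau<1/2$.
\end{assump}
\begin{assump}\label{C4}
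There is $c_0>0$ such that for every $\theta^*$ there is $\Gamma\ge0$ with
\[
\sum_nx_n^\top\nabla g_n(\theta^*+x_n)\big(g_n(\theta^*+x_n)-g_n(\theta^*)\big)+\Gamma x^\top\mathcal Lx\ge c_0\|x\|^2\qquad\text{for all }x\in\R^{NM}.
\]
\end{assump}
\begin{Remark}\label{r:mono}
Assumption A4 of \cite{SK} is this inequality for $x_1=\dots=x_N$, with constant $c_1=Nc_0$. The proofs there use it for all $x$ with $\Gamma=0$ (step (q2) in their Appendix A), so \ref{C4} is weaker than what is used.

A4 and \ref{C2} imply \ref{C4}, for any $c_0<c_1/N$, if for each $\varepsilon>0$ there is $\delta>0$ such that $\|\nabla g_n(\theta)-\nabla g_n(\theta')\|\le\varepsilon$ whenever $\|\theta-\theta'\|\le\delta(1+\|\theta\|)$. To see this, write $x=\mathbf 1\otimes\bar x+e$, with $\bar x$ the average. If $\|e\|\le\delta'\|\bar x\|$ for small $\delta'$, the sum is at least $(c_1-O(\varepsilon+\delta'))\|\bar x\|^2$. Otherwise the sum is at least $-K^2\|x\|^2$, and $\Gamma\lambda_2\|e\|^2$ dominates for large $\Gamma$. In particular, a linear model $g_n(\theta)=H_n\theta$ with $G=\sum_nH_n^\top H_n\succ0$ satisfies \ref{C4} for every $c_0<\lambda_{\min}(G)/N$.
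\end{Remark}

\section{Main Results}\label{s:main}
All statements hold at every agent.

\subsection{Main Results: \CIE\ and \CID}
\begin{Theorem}\label{t:cie}
Let \ref{C1} hold, let $g$ be arbitrary, and let $\eta>0$. The false alarm exponent of \CIE\ is $N\eta$. For every $\theta^*$ with $D(\theta^*)>N\eta$, its miss exponent is $(\sqrt{D(\theta^*)}-\sqrt{N\eta})^2$.
\end{Theorem}
By \eqref{NP}, this pair cannot be improved for any $\theta^*$. If the threshold is allowed to decrease to zero slowly enough, then $\PP_{FA}(t)\to0$ still holds, and the miss exponent becomes $D(\theta^*)$ for every $\theta^*$ with $g(\theta^*)\neq0$. Thus a single test detects all signals, however weak.

For the finer result, put $\kappa(\theta)=\sqrt{D(\theta)/E}-1$.
\begin{Theorem}\label{t:cid}
Let \ref{C1} hold, let $g$ be arbitrary, and let $E>0$ and $0<\kappa_1<\kappa_2<\infty$. There are $C,c,t_0>0$, depending only on $d,N,r,E,\kappa_1,\kappa_2$, with the following properties.
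\begin{enumerate}
\item[(i)] For all $t\ge1$ and all $\theta^*\in\Theta$ with $\kappa(\theta^*)\in[\kappa_1,\kappa_2]$, the algorithm \CID\ satisfies
\[
\PP_{FA}(t)\le e^{-tE},\qquad \PP_{M,\theta^*}(t)\le C\,P_t^*(\theta^*)\,\Pi_t^{\kappa(\theta^*)} .
\]
\item[(ii)] Suppose $\kappa(\Theta)\subset[\kappa_1,\kappa_2]$ and $t\ge t_0$. For every test with $\PP_{FA}(t)\le e^{-tE}$, possibly centralized and randomized, there is $\theta^*\in\Theta$ with
\[
\PP_{M,\theta^*}(t)\ge c\,P_t^*(\theta^*)\,\Pi_t^{\kappa(\theta^*)} .
\]
\end{enumerate}
\end{Theorem}
So ignorance of the parameter costs the factor $\Pi_t^{\kappa}$ in the minimax sense, and decentralization costs at most a further constant.

\subsection{Main Results: \NL}
\begin{Theorem}\label{t:nl}
Let \ref{C1}--\ref{C3} hold, and consider \NL\ with any $\eta>0$.
\begin{enumerate}
\item[(i)] The false alarm exponent is at least $N\eta$.
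\item[(ii)] Under \ref{C4} it equals $N\eta$, and $\PP_{M,\theta^*}(t)\to0$ whenever $D(\theta^*)>N\eta$.
\item[(iii)] If also $2ac_0>1$, then $\PP_{M,\theta^*}(t)$ decays exponentially whenever $D(\theta^*)>N\eta$.
\end{enumerate}
\end{Theorem}
Part (i) uses fewer hypotheses than \cite[Theorem 4.3]{SK} and improves its exponent by a factor of at least $1+N^{3/2}$.

For \NL\ and \CIE, write $\Lambda_t=\sum_{s<t}\sum_n\ell_n(s)$. In a linear model, let $\Lambda_T^\circ(v)$ be the value of $\Lambda_T$ when \eqref{est} starts from zero and receives the inputs $Y(s)=v(s)$, $s<T$. This is a quadratic form in $v\in\R^{dT}$. Define
\[
q=\sup_{T\ge1}\ \max_{\|v\|=1}\big(-2\Lambda_T^\circ(v)\big),\qquad \lambda_c=1/q,
\]
with $1/\infty=0$. The number $\lambda_c$ does not depend on $\theta^*$, $\eta$ or the agent.
\begin{Theorem}\label{t:lin}
Let \ref{C1} and \ref{C3} hold, let $g_n(\theta)=H_n\theta$ with $G\succ0$, and let $0<N\eta<D(\theta^*)$. Then \NL\ has false alarm exponent $N\eta$ and miss exponent
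\[
\max_{0\le\lambda\le\lambda_c}\Big\{\frac{\lambda D(\theta^*)}{1+\lambda}-\lambda N\eta\Big\}.
\]
Moreover $\lambda_c<\infty$, and $\lambda_c>0$ if and only if $a\lambda_{\min}(G)>N/2$.
\end{Theorem}
This answers the question in \cite[Remark 3.4]{SK}. The miss probability decays exponentially exactly when $a\lambda_{\min}(G)>N/2$, so the condition $a\lambda_{\min}(G)\ge1$ imposed there does not suffice for $N\ge2$. The exponent equals the Neyman--Pearson value exactly when $D(\theta^*)\le(1+\lambda_c)^2N\eta$. The original algorithm is therefore optimal for signals near the threshold, given enough gain, and strictly suboptimal for strong ones.

\section{Illustration of the Results}\label{s:ill}
\subsection{The Loss in Smooth Models}
Suppose $\Theta$ is compact, $g$ is continuously differentiable, and $\theta\mapsto g(\theta)/\|g(\theta)\|$ has rank $M$ at some interior point. This map is Lipschitz on $\Theta$ and bi-Lipschitz near that point, so $\Pi_t\asymp t^{M/2}$. The loss in Theorem \ref{t:cid} is then $t^{M\kappa/2}$, however large $d$ is.

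For a linear model with $G\succ0$ and $\Theta$ a shell around the origin, $U$ is a sphere of dimension $M-1$, and the loss is $t^{(M-1)\kappa/2}$.

\subsection{Assumption \ref{C4} Cannot Be Replaced by A4}\label{s:ex}
We construct a smooth model that satisfies all the assumptions of \cite{SK} and for which the miss probability of \NL\ does not tend to zero.

Take any connected graph with $N=200$, $M=M_n=1$, $a=2$, zero initial estimates, and any $\theta^*\neq0$. Put $\varphi_n(t)=t^2+100n$. For large $t$, define $\sigma_n(t)$ by
\[
\varphi_n(t+1)=\varphi_n(t)-\beta_t[L\varphi(t)]_n+\alpha_t\sigma_n(t)(\theta^*-\varphi_n(t)).
\]
Then $\sigma_n(t)\to-1$. Let $\psi$ be smooth, with $\psi(u)=u$ on $[-1,1]$, $\psi=0$ outside $(-3,3)$, and $|\psi|,|\psi'|\le2$. For a large $t_1$, set
\[
g_n(\theta)=\theta+\sum_{t\ge t_1}(\sigma_n(t)-1)\,\psi(\theta-\varphi_n(t)).
\]
The centers $\varphi_n(t)$, $t\ge t_1$, are at least $100$ apart. Also $|g_n'|\le7$, $|g_n(\theta)-\theta|\le6$ and $g_n(\theta^*)=\theta^*$.

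Given $\theta$, all agents but at most one have $g_n$ equal to the identity on $[\theta-47,\theta+47]$. For each of these, $(\theta-\theta')g_n'(\theta)(g_n(\theta)-g_n(\theta'))\ge(\theta-\theta')^2/2$ for all $\theta'$. The remaining agent contributes at least $-49(\theta-\theta')^2$. So A4 holds with $c_1=50.5$, and even $ac_1>N/2$.

Let $\delta(t)=\theta(t)-\varphi(t)$. While all estimates lie in $[-1,1]$, the next iterate has an everywhere positive density. Hence $\|\delta(t_1)\|\le1/2$ with positive probability. For $t\ge t_1$, as long as $\|\delta(t)\|\le1$,
\[
\delta(t+1)=\big(I-\beta_tL-\alpha_t\operatorname{diag}(\sigma_n(t)^2)\big)\delta(t)+\alpha_t\operatorname{diag}(\sigma_n(t))w(t),
\]
and the first matrix has norm at most one. So $\|\delta(t)\|^2+4N\sum_{s\ge t}\alpha_s^2$, stopped on exit from the unit ball, is a supermartingale. By the maximal inequality, the conditional exit probability is at most $1/4+4N\sum_{s\ge t_1}\alpha_s^2<1$.

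Thus, with positive probability, $\theta_n(t)\sim t^2$ for all $n$ and $\Lambda_t\sim-Nt^5/10$. On this event $z_n(t)\to-\infty$, by Lemma \ref{l:tr} below. Since $\theta^*$ can be arbitrarily large, Theorem 4.1 of \cite{SK} and the miss assertion of their Theorem 4.3 need an additional hypothesis. Theorems \ref{t:cie} and \ref{t:cid} apply to this model unchanged.

\section{Proof of Main Results: \CIE\ and \CID}\label{s:p1}
\subsection{Proof of Theorem \ref{t:cie}}
The following lemma, proved in Appendix \ref{a1}, compares each agent's statistic with $\Lambda_t$.
\begin{Lemma}\label{l:tr}
Consider \CIE\ under \ref{C1}, or \NL\ under \ref{C1}--\ref{C3}, under either hypothesis. There is a deterministic sequence $\varepsilon_t\to0$ with
\begin{equation}\label{comp}
|Ntz_n(t)-\Lambda_t|\le\varepsilon_t\Big(t+\sum_{s<t}\|w(s)\|^2+|\Lambda_t|\Big).
\end{equation}
Consequently, for all $E\in\R$ and $\varepsilon>0$, there is a negligible sequence $p_t$ with
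\begin{equation}\label{tr}
\PP(\Lambda_t\le t(E-\varepsilon))-p_t\le\PP(Nz_n(t)\le E)\le\PP(\Lambda_t\le t(E+\varepsilon))+p_t .
\end{equation}
\end{Lemma}
For \CIE\ the sum telescopes to $\Lambda_t=\frac t2\|S(t)/t\|^2$, and $S(t)/t\sim\mathcal N(\mu,I/t)$. By Cram\'er's theorem, $\PP_0(\Lambda_t>tE)$ has exponent $E$ for $E>0$. For $0<E<D$, the probability $\PP_{\theta^*}(\Lambda_t\le tE)$ has exponent $(\|\mu\|-\sqrt{2E})^2/2=(\sqrt D-\sqrt E)^2$. Both exponents are continuous in $E$, so \eqref{tr} proves the theorem.\hfill$\square$

\subsection{Proof of Theorem \ref{t:cid}(i)}
Fix $(k+2)^2\le t<(k+3)^2$, and write $S=S(k^2)$ and $\bar u=S/\|S\|$. The next lemma, also proved in Appendix \ref{a1}, says that the search finds a nearly closest direction.
\begin{Lemma}\label{l:net}
Let $\varepsilon=8/(J+8)$. For every $u^*\in U$, we have $\|\bar u-\hat u\|\le(1+\varepsilon)\|\bar u-u^*\|+3/k$.
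\end{Lemma}

\emph{Step 1: false alarms.} Unrolling the recursion gives
\begin{equation}\label{Z}
Z_n(t)=\sum_{s<t}\sum_j\phi_j(s)\,\hat u_j\cdot Y_j(s),
\end{equation}
where $\phi_j(s)=N[W^{t-1-s}]_{nj}$ for $s\ge(k+1)^2$, and $\phi_j(s)=N[W^{t-(k+1)^2}]_{nj}$ for earlier $s$. By \eqref{mix} and \eqref{k0}, $|\phi_j(s)-1|\le(k+1)^{-2}$ for those earlier $s$, and
\begin{equation}\label{phi}
\sum_{s<t}\max_j|\phi_j(s)-1|\le B,\qquad\sum_{s<t}\max_j|\phi_j(s)^2-1|\le B .
\end{equation}
If $\hat u$ in \eqref{Z} is replaced by a fixed $u\in U_J$, then under $\mathcal H_0$ the result is a centered Gaussian with variance at most $t+B$. A union bound over $U_J$ gives $\PP_{FA}(t)\le e^{-tE}$.

For the miss bound we may assume that $t$ is large. We have $Q(\zeta+h)\le Q(\zeta)e^{-\zeta h}$ for $h\ge0$, and $|U_J|\le C\Pi_t$ by \eqref{doub}. Together with \eqref{zeta}, these give
\begin{equation}\label{thr}
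\eta_t\le\sqrt{t+B}\,\Big(\zeta_t+\frac{\log|U_J|}{\zeta_t}\Big)\le\sqrt t\,\zeta_t+\frac{\log\Pi_t}\rho+C .
\end{equation}
Put $\lambda=\|\mu\|-\zeta_t/\sqrt t$ and $\kappa=\kappa(\theta^*)$. Then
\begin{equation}\label{lam}
\lambda=\rho\kappa+O(t^{-1}\log t),\qquad P_t^*=Q(\lambda\sqrt t)\asymp t^{-1/2}e^{-t\lambda^2/2}.
\end{equation}

\emph{Step 2: observations before time $k^2$.} Let $u^*=\mu/\|\mu\|$, and write $S=Xu^*+V$ with $V\perp u^*$. Then $X\sim\mathcal N(k^2\|\mu\|,k^2)$. The variable $\chi=\|V\|/k$ is independent of $X$, and $\chi^2$ is chi-square with $d-1$ degrees of freedom. The event $X<\rho k^2/2$ has probability at most $\exp(-k^2(\|\mu\|-\rho/2)^2/2)=o(P_t^*)$. We work on its complement.

Put $\delta_*=\|\bar u-u^*\|$. The identity $\|S\|\delta_*^2=2\|V\|^2/(\|S\|+X)$ gives
\[
\|S\|\delta_*^2\le2\chi^2/\rho,\qquad\|S\|\delta_*\le\sqrt2\,k\chi,\qquad\delta_*\le C\chi/k .
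\]
By Lemma \ref{l:net}, $\|\hat u-u^*\|\le C(1+\chi)/k$, and
\[
(u^*-\hat u)\cdot S=\frac{\|S\|}2\big(\|\bar u-\hat u\|^2-\delta_*^2\big)\le\frac{\|S\|}2\Big(3\varepsilon\delta_*^2+\frac{12\delta_*}k+\frac9{k^2}\Big).
\]
The terms of \eqref{Z} with $s<k^2$ have weights that do not depend on $s$, and they sum to at least $\hat u\cdot S-\|S\|/k^2$. Since $\|S\|\le X+k\chi$, this is at least
\[
X'-C(\chi+\varepsilon\chi^2),\qquad X'=(1-6/k^2)X .
\]

\emph{Step 3: later observations.} Let $m=t-k^2\le6k+9$. Given the observations before time $k^2$, the remaining terms of \eqref{Z} have a Gaussian sum. By \eqref{phi}, its variance is at most $m+B$, and its mean is at least
\[
m\,\hat u\cdot\mu-B\|\mu\|\ge m\|\mu\|-C(1+\chi^2/k).
\]
Here we used $\hat u\cdot\mu=\|\mu\|(1-\|\hat u-u^*\|^2/2)$. The standardized sum $\xi$ is $\mathcal N(0,1)$ and independent of the earlier observations. With $\xi^-=\max(-\xi,0)$ and $\varepsilon'=\varepsilon+1/k$, a miss therefore implies
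\begin{equation}\label{miss}
X'\le\eta_t-m\|\mu\|+C(1+\chi+\varepsilon'\chi^2)+\sqrt{m+B}\,\xi^- .
\end{equation}
The variables $X'$, $\chi$ and $\xi$ are independent.

\emph{Step 4: integration.} The $\mathcal N(\nu,\sigma^2)$ density at $x$ equals $e^{\lambda(x-\nu)+\lambda^2\sigma^2/2}$ times the $\mathcal N(\nu-\lambda\sigma^2,\sigma^2)$ density, which is at most $1/\sigma$. Integrating this bound for $X'$ gives, for every real $y$,
\[
\PP(X'\le y)\le Ct^{-1/2}\exp\big(\lambda(y-k^2\|\mu\|)+\lambda^2k^2/2\big).
\]
Apply this to \eqref{miss}, conditionally on $\chi$ and $\xi$. We have $\E e^{\lambda\sqrt{m+B}\,\xi^-}\le2e^{\lambda^2(m+B)/2}$. Also $\E e^{C\lambda(\chi+\varepsilon'\chi^2)}$ stays bounded, because $\varepsilon'\to0$. By \eqref{thr} and \eqref{lam}, the probability of \eqref{miss} is at most
\[
Ct^{-1/2}e^{\lambda(\eta_t-t\|\mu\|)+\lambda^2t/2}\le Ct^{-1/2}e^{-t\lambda^2/2}\,\Pi_t^{\lambda/\rho}\le CP_t^*\Pi_t^\kappa .
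\]
This proves (i).\hfill$\square$

\subsection{Proof of Theorem \ref{t:cid}(ii)}
By sufficiency, we may assume that the test decides $\mathcal H_1$ with probability $f(S(t)/\sqrt t)$ for some $f:\R^d\to[0,1]$. Here $S(t)/\sqrt t\sim\mathcal N(\sqrt t\mu,I)$. By \eqref{doub}, there are at least $c\Pi_t$ parameters $\theta^i\in\Theta$ whose directions $u^i$ are $5/(\rho\sqrt t)$-separated. For a constant $\gamma$ to be chosen, let $R=\zeta_t+(\log\Pi_t-\gamma)/\zeta_t$, and define
\[
\mathcal B_i=\{x:\ R\le u^i\cdot x\le R+t^{-1/2},\ \|x-(u^i\cdot x)u^i\|\le1\}.
\]
These sets have a common volume $\asymp t^{-1/2}$. A point of $\mathcal B_i$ makes an angle of at most $1/R$ with $u^i$. For large $t$ we have $1/R\le2/(\rho\sqrt t)$, so the sets are disjoint.

On $\mathcal B_i$, for $t$ large in terms of $\gamma$, the null density is at least $ce^{-R^2/2}\ge ce^\gamma e^{-\zeta_t^2/2}/\Pi_t$, with $c$ independent of $\gamma$. Suppose that $f$ has Lebesgue average at least $1/2$ on every $\mathcal B_i$. Then \eqref{zeta} gives $\PP_{FA}(t)\ge ce^\gamma e^{-tE}$, which is impossible once $\gamma$ is large. Fix such a $\gamma$. Then $1-f$ has average at least $1/2$ on some $\mathcal B_i$.

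Take $\theta^*=\theta^i$, and let $\lambda$ be as in \eqref{lam}. On $\mathcal B_i$, the density under $\theta^*$ is at least
\[
c\exp\big(-\tfrac12(\lambda\sqrt t-(R-\zeta_t))^2\big)\ge ce^{-t\lambda^2/2}\,\Pi_t^{\kappa(\theta^*)},
\]
by \eqref{zeta}, \eqref{doub} and \eqref{lam}. Multiplying by half the volume of $\mathcal B_i$ proves (ii).\hfill$\square$

\section{Proof of Main Results: \NL}\label{s:p2}
Put $\Delta_n(s)=g_n(\theta_n(s))-\mu_n$. Then
\begin{equation}\label{dec}
\ell_n(s)=\tfrac12\|\mu_n\|^2+(\mu_n+\Delta_n(s))\cdot w_n(s)-\tfrac12\|\Delta_n(s)\|^2 .
\end{equation}
We repeatedly use that $\exp\sum_{s<t}(v(s)\cdot w(s)-\|v(s)\|^2/2)$ has mean one whenever $v(s)$ depends only on the noise before time $s$. The two lemmas of this section are proved in Appendix \ref{a2}.

\subsection{Proof of Theorem \ref{t:nl}}
\begin{Lemma}\label{l:ly}
Under \ref{C1}--\ref{C4}, for every $\theta^*$, we have $\E\|\Delta(t)\|^2\to0$. If $2ac_0>1$, there are $\omega,C>0$ such that $\E\exp(\omega\sum_{s<t}\|\Delta(s)\|^2)\le Ct^C$ for all $t\ge1$.
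\end{Lemma}
(i) Under $\mathcal H_0$ we have $\E e^{\Lambda_t}=1$, so $\PP_0(\Lambda_t>tE)\le e^{-tE}$. Now apply \eqref{tr}.

(ii) By \eqref{dec} and Lemma \ref{l:ly}, $\Lambda_t/t\to D$ in probability. Then \eqref{tr} gives $\PP_{M,\theta^*}(t)\to0$ whenever $D>N\eta$. Assumption \ref{C4}, applied at $\theta^*=0$ with $x=\mathbf 1\otimes\theta$, gives $\|g(\theta)\|\ge c\|\theta\|$. By continuity, $D(\theta)$ takes every positive value. Applying \eqref{NP} with $D(\theta)$ slightly larger than $N\eta$ shows that the false alarm exponent is at most $N\eta$.

(iii) Choose $\lambda_0>0$ with $4\lambda_0^2+\lambda_0\le\omega$, and let $0\le\lambda\le\lambda_0$. By \eqref{dec}, $-\lambda(\Lambda_t-tD)$ is the sum of
\[
\sum_{s<t}\big(-\lambda(\mu+\Delta)\cdot w-\lambda^2\|\mu+\Delta\|^2\big)\quad\text{and}\quad\sum_{s<t}\big(\lambda^2\|\mu+\Delta\|^2+\tfrac\lambda2\|\Delta\|^2\big).
\]
The exponential of twice the first sum has mean one. Twice the second is at most $8\lambda^2Dt+\omega\sum_{s<t}\|\Delta\|^2$. The Cauchy--Schwarz inequality gives
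\begin{equation}\label{mgf}
\E e^{-\lambda(\Lambda_t-tD)}\le Ct^Ce^{4\lambda^2Dt}.
\end{equation}
By Chernoff's bound and \eqref{tr}, the miss exponent is at least $\lambda(D-N\eta)-4\lambda^2D$. This is positive for small $\lambda>0$.\hfill$\square$

\subsection{Proof of Theorem \ref{t:lin}}
\begin{Lemma}\label{l:q}
We have $q>0$, and $q<\infty$ if and only if $a\lambda_{\min}(G)>N/2$.
\end{Lemma}
The false alarm exponent follows from Theorem \ref{t:nl}(ii) and Remark \ref{r:mono}. By \eqref{tr} and continuity, it remains to show that for $0<E<D$ the probability $\PP_{\theta^*}(\Lambda_t\le tE)$ has exponent
\[
I(E)=\max_{0\le\lambda\le\lambda_c}\{\lambda D/(1+\lambda)-\lambda E\}.
\]
For $\lambda\ge0$, put $\nu=\mu/(1+\lambda)$ and $w'=Y-\nu$. Let $\PP'$ be the law under the parameter $\theta^*/(1+\lambda)$, so that $w'$ is standard Gaussian under $\PP'$. With $\Delta_n'(s)=H_n\theta_n(s)-\nu_n$,
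\begin{equation}\label{shift}
\Lambda_t=\frac t2\|\nu\|^2+\sum_{s<t}\nu\cdot w'(s)+\Lambda_t',\qquad\Lambda'_t=\sum_{s<t}\big(\Delta'\cdot w'-\tfrac12\|\Delta'\|^2\big).
\end{equation}
The vectors $\theta_n(s)-\theta^*/(1+\lambda)$ obey \eqref{est} with input $w'$. Hence $\Lambda_t'$ is a polynomial of degree two in $w'$ whose quadratic part is $\Lambda_t^\circ(w')$.

\emph{The exponent is at least $I(E)$.} We may assume $\lambda_c>0$. Take $0<\lambda<\lambda_c$. The likelihood ratio of $\PP_{\theta^*}$ to $\PP'$ is $\exp(\lambda\sum_{s<t}\nu\cdot w'-t\lambda^2\|\nu\|^2/2)$. So \eqref{shift} gives
\begin{equation}\label{tilt}
\E_{\theta^*}e^{-\lambda\Lambda_t}=e^{-t\lambda D/(1+\lambda)}\,\E'e^{-\lambda\Lambda_t'} .
\end{equation}
In suitable orthonormal coordinates $\xi_i$ for $w'$, we can write $\Lambda_t'=\sum_i(q_i\xi_i^2/2+b_i\xi_i)+\text{const}$, with all $q_i\ge-q$. Its variance is $\sum_i(q_i^2/2+b_i^2)$. Use the inequality $x-\log(1+x)\le x^2/(2(1-\lambda q))$, valid for $x\ge-\lambda q$. It gives
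\[
\log\E'e^{-\lambda\Lambda_t'}+\lambda\E'\Lambda_t'=\frac12\sum_i\Big(\lambda q_i-\log(1+\lambda q_i)+\frac{\lambda^2b_i^2}{1+\lambda q_i}\Big)\le\frac{\lambda^2\operatorname{Var}'\Lambda_t'}{2(1-\lambda q)} .
\]
By Lemma \ref{l:q} and Remark \ref{r:mono}, \ref{C4} holds with $2ac_0>1$. Lemma \ref{l:ly} then gives $\E'(\sum_{s<t}\|\Delta'\|^2)^2=O(\log^2t)$, and hence $\E'(\Lambda_t')^2=O(\log^2t)$. The last factor in \eqref{tilt} is therefore at most $e^{o(t)}$. Chernoff's bound, optimized over $\lambda<\lambda_c$, proves the claim.

\emph{The exponent is at most $I(E)$.} If $D\le(1+\lambda_c)^2E$, then $I(E)=(\sqrt D-\sqrt E)^2$. The claim follows from \eqref{NP}, since $\PP_0(\Lambda_t>tE)\le e^{-tE}$.

Otherwise, take $\lambda=\lambda_c$, so that $\|\nu\|^2/2>E$. Fix $0<q'<q$ and $\varepsilon>0$. Choose $T$ and a unit vector $v$ with $\Lambda_T^\circ(v)\le-q'/2$, and extend $v$ by zero for $s\ge T$. Define $h>0$ by $h^2q'/2=\|\nu\|^2/2-E+\varepsilon$. Let $\tilde\PP_t$ be the law under which the $Y(s)$ are independent $\mathcal N(\nu+h\sqrt t\,v(s),I)$.

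Under $\tilde\PP_t$, both $\sum_{s<t}\nu\cdot w'$ and $\Lambda_T'-th^2\Lambda_T^\circ(v)$ are $O(\sqrt t)$ in probability. Moreover, $\exp(\Lambda_t'-\Lambda_T')$ has mean one. So \eqref{shift} gives $\tilde\PP_t(\Lambda_t\le tE)\to1$. The means of $(Y(s))_{s<t}$ under $\tilde\PP_t$ and $\PP_{\theta^*}$ have squared distance $t(\lambda^2\|\nu\|^2+h^2)+O(\sqrt t)$. By the Neyman--Pearson lemma, $\PP_{\theta^*}(\Lambda_t\le tE)$ has exponent at most $(\lambda^2\|\nu\|^2+h^2)/2$. As $q'\uparrow q$ and $\varepsilon\downarrow0$, this bound tends to
\[
\frac{\lambda^2\|\nu\|^2}2+\lambda\Big(\frac{\|\nu\|^2}2-E\Big)=\frac{\lambda D}{1+\lambda}-\lambda E\le I(E).
\]
The argument includes the case $q=\infty$, where $\lambda=0$.\hfill$\square$

\section{Conclusion}\label{s:conc}
For nonlinear signals in Gaussian noise, every agent of a connected network can attain the Neyman--Pearson exponents without knowing the parameter. The minimax loss beyond the exponents is $\Pi_t^\kappa$ up to a constant factor, with or without a fusion center. We have not identified the best constant, nor shown that this loss can be attained without precomputed nets. We have also found the miss exponent of \NL\ exactly only for linear models.

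\appendices
\section{Proofs of Lemmas in Section \ref{s:p1}}\label{a1}
\begin{proof}[Proof of Lemma \ref{l:tr}]
From \eqref{z}, $tz(t)=\sum_{s<t}W^{t-1-s}\ell(s)$. By \eqref{mix},
\[
|Ntz_n(t)-\Lambda_t|\le N\sum_{s<t}r^{t-1-s}\|\ell(s)\|_1 .
\]
It therefore suffices to find $F$ with $F^2\le C(t+\sum_{s<t}\|w(s)\|^2+|\Lambda_t|)$ such that $\|\ell(s)\|_1\le CF^2$ for all $s<t$, and $\|\ell(s)\|_1\le o(1)F^2$ for $3t/4\le s<t$. All constants and $o(1)$ terms below are deterministic.

For \CIE, take $F^2=t+\sum_{s<t}\|w(s)\|^2$. Then $\|Y(s)\|\le CF$ and $\|S(s)\|\le C\sqrt s\,F$. For $s\ge1$,
\[
\ell_n(s)=\frac{2S_n(s)\cdot Y_n(s)+\|Y_n(s)\|^2-\|S_n(s)\|^2/s}{2(s+1)} .
\]
Hence $\|\ell(s)\|_1\le CF^2/\sqrt{s+1}$, and this bound also holds for $s=0$.

For \NL, take $F^2=t+\sum_{s<t}(\|w(s)\|^2+\|\Delta(s)\|^2)$. By \eqref{dec} and $\Delta\cdot w\le\|\Delta\|^2/4+\|w\|^2$,
\[
\tfrac14\sum_{s<t}\|\Delta(s)\|^2\le C\Big(t+\sum_{s<t}\|w(s)\|^2\Big)-\Lambda_t ,
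\]
so $F^2$ has the required size. The stacked innovation term in \eqref{est} has norm at most $2K\alpha_sF$. Let $e(s)$ be the stacked deviation of the estimates from their average. Since $\|I-\beta_s\mathcal L\|\le1$ for all large $s$, we get $\|e(s)\|\le CF\log t$ for $s<t$. Hence
\[
\|\Delta(s+1)-\Delta(s)\|\le CFt^{-\tau}\log t\qquad(t/2\le s<t-1).
\]
Let $m=\lceil t^{\tau/2}\rceil$ and $3t/4\le s<t$. One of the $m$ indices $s-m<s'\le s$ has $\|\Delta(s')\|\le F/\sqrt m$. Therefore
\[
\|\Delta(s)\|\le F\big(m^{-1/2}+Cmt^{-\tau}\log t\big)=o(1)F .
\]
Both bounds on $\|\ell(s)\|_1$ now follow from \eqref{dec} and $F\ge\sqrt t$. This proves \eqref{comp}.

Finally, take $\varepsilon_t>0$. The event $\sum_{s<t}\|w(s)\|^2>t\varepsilon_t^{-1/2}$ has probability at most $2^{dt/2}\exp(-t\varepsilon_t^{-1/2}/4)$, which is negligible. Outside this event, $|Nz_n(t)-\Lambda_t/t|\le o(1)(1+|\Lambda_t/t|)$. This gives \eqref{tr}.
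\end{proof}

\begin{proof}[Proof of Lemma \ref{l:net}]
The vector $(Nu_n\cdot S_n)_n$ has average $u\cdot S$ and norm at most $N\|S\|$. So the score of $u$ is within $Nr^{\sqrt k}\|S\|$ of $u\cdot S$. Since $\|\bar u-u\|^2=2-2\bar u\cdot u$, the distance $\delta_j=\|\bar u-u^j\|$ exceeds the distance from $\bar u$ to any level-$j$ candidate by at most $\sigma_k$.

Let $\delta_*=\|\bar u-u^*\|$. We show by induction that
\[
\delta_j\le\delta_*+\max(2^{1-j},\varepsilon\delta_*)+j\sigma_k .
\]
This is trivial for $j=0$. If $\varepsilon\delta_*\ge2^{2-j}$, the step from $j-1$ to $j$ holds because $u^{j-1}$ is itself a candidate.

Otherwise, \eqref{k0} gives $\delta_{j-1}\le\delta_*+5\cdot2^{-j}$. Choose $u\in U_j$ within $2^{-j}$ of $u^*$. Then
\[
\|u-u^{j-1}\|\le2\delta_*+6\cdot2^{-j}\le(8/\varepsilon+6)2^{-j}=A2^{-j}.
\]
So $u$ is a candidate, and $\delta_j\le\delta_*+2^{-j}+\sigma_k$. This completes the induction. Taking $j=J$ and using $J\sigma_k\le2^{-J}\le1/k$ proves the lemma.
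\end{proof}

\section{Proofs of Lemmas in Section \ref{s:p2}}\label{a2}
\begin{proof}[Proof of Lemma \ref{l:ly}]
Let $x_n(t)=\theta_n(t)-\theta^*$, so that $\|\Delta(t)\|\le K\|x(t)\|$. Let $\mathcal G$ be block diagonal with blocks $\nabla g_n(\theta_n(t))$. Then
\[
x(t+1)=y+\alpha_t\mathcal Gw(t),\qquad y=x(t)-\beta_t\mathcal Lx(t)-\alpha_t\mathcal G\Delta(t).
\]
Fix $0<p<2ac_0$. For all $t$ beyond some $t_1$, Assumption \ref{C4} gives
\[
\|y\|^2\le(1+2K^4\alpha_t^2)\|x\|^2-2(\beta_t-\lambda_N\beta_t^2)x^\top\mathcal Lx-2\alpha_tx^\top\mathcal G\Delta\le\Big(1-\frac p{t+1}\Big)\|x\|^2,
\]
because $\beta_t-\lambda_N\beta_t^2\ge\Gamma\alpha_t$ eventually. Hence $\E\|x(t+1)\|^2\le(1-\frac p{t+1})\E\|x(t)\|^2+Ct^{-2}$, which proves the first claim.

Now take $p>1$, and put $p'=(p-1)/2$. Let $\omega'>0$ satisfy $\gamma:=2\omega'a^2K^2\le p'$. Given the past, $x(t+1)$ is Gaussian with mean $y$ and covariance at most $\alpha_t^2K^2I$. So for $t\ge t_1$,
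\[
\E\big[e^{\omega'(t+1)\|x(t+1)\|^2}\,\big|\,\text{past}\big]\le\Big(1-\frac\gamma{t+1}\Big)^{-NM/2}\exp\Big(\omega'(t+1)\frac{t+1-p}{t+1-\gamma}\|x(t)\|^2\Big).
\]
Here $(t+1)(t+1-p)/(t+1-\gamma)\le t+1-(p-\gamma)\le t-p'$. It follows that
\[
\Psi_t=\exp\Big(\omega't\|x(t)\|^2+\omega'p'\sum_{s<t}\|x(s)\|^2\Big)
\]
satisfies $\E\Psi_{t+1}\le(1-\frac\gamma{t+1})^{-NM/2}\E\Psi_t$. For $s\le t_1$ we have $\|x(s)\|\le C(1+\sum_{s'<s}\|w(s')\|)$, so $\E\Psi_{t_1}<\infty$ if $\omega'$ is small. Thus $\E\Psi_t\le Ct^C$, and the second claim holds with $\omega=\omega'p'/K^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:q}]
Put $p=a\lambda_{\min}(G)/N$. If $p>1/2$, apply \eqref{mgf} with $\theta^*=0$ and zero initial estimates. It shows that $\E e^{-\lambda_0\Lambda_T^\circ(w)}<\infty$ for every $T$, which forces $q\le1/\lambda_0$.

For the other claims, let $H$ be the stacked sensing matrix, and let $u$ be a unit eigenvector of $G$ for $\lambda_{\min}(G)$. Start \eqref{est} from zero. Feed it the input $Hu$ at time $T-1$ and zero at all other times. With $\Delta_n(s)=H_n\theta_n(s)$, we have
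\[
\Lambda_t^\circ=-\tfrac12\sum_{T\le s<t}\|\Delta(s)\|^2 .
\]
Let $\bar\theta(s)$ be the average estimate, $e(s)$ the stacked deviation from it, and $\xi(s)=u\cdot\bar\theta(s)$. Then $\xi(T)=p/T$ and $\|e(T)\|=O(1/T)$. Also $Hu\cdot\Delta(T)=(a/T)\sum_n\|H_n^\top H_nu\|^2>0$, so $q>0$.

Suppose that $p\le1/2$ and $q<\infty$. Then $\sum_{s\ge T}\|\Delta(s)\|^2\le q\|Hu\|^2$, uniformly in $T$. For large $T$ and $s\ge T$,
\begin{align}
Hu\cdot\Delta(s)&=\lambda_{\min}(G)\,\xi(s)+O(\|e(s)\|),\label{q1}\\
\xi(s+1)&=\Big(1-\frac p{s+1}\Big)\xi(s)+O(\|e(s)\|/s),\label{q2}\\
\|e(s+1)\|&\le(1-\lambda_2\beta_s)\|e(s)\|+C\|\Delta(s)\|/s .\label{q3}
\end{align}
(If $N=1$, then $e=0$ and \eqref{q3} is not needed.) Multiply \eqref{q3} by the decreasing weights $(s+1)^{p-1+\tau}$ and sum. By telescoping and the Cauchy--Schwarz inequality,
\[
\sum_{s\ge T}s^{p-1}\|e(s)\|\le CT^{p-2+\tau}+C\sum_{s\ge T}s^{p-2+\tau}\|\Delta(s)\|\le CT^{p-3/2+\tau}=o(T^{p-1}),
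\]
where the last step uses $\tau<1/2$. Since $\prod_{j=T}^{s-1}(1-\frac p{j+1})\asymp(T/s)^p$, equation \eqref{q2} gives
\[
\xi(s)\Big/\prod_{j=T}^{s-1}\Big(1-\frac p{j+1}\Big)=\frac pT+o\Big(\frac1T\Big),
\]
uniformly in $s\ge T$. Fix a large $T$. Then $\xi(s)\ge cs^{-p}$, and \eqref{q1} yields
\[
\sum_{T\le s<t}s^{p-1}\|\Delta(s)\|\ge c\log t-C .
\]
But $p\le1/2$, so by the Cauchy--Schwarz inequality the left side is $O(\sqrt{\log t})$. This contradiction shows that $q=\infty$.
\end{proof}

\end{document}
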